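# Permanent fractional Bloch oscillations of $N$-magnon bound states in a Heisenberg XXZ chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** A field gradient drives a bound state of $N$ magnons into Bloch oscillations at $N$ times the single-magnon frequency. It also makes dissociation energetically possible, so perturbative and adiabatic descriptions of these oscillations are limited to finite times. Here we remove this limit. For every $N\ge2$ and every anisotropy $|\Delta|>1$, we prove that an explicit single-particle model describes the bound state at all times, with an error proportional to the gradient $B$. This holds for all weak gradients outside a set of exponentially small measure. Some exceptions are unavoidable: we locate resonant gradients, accumulating at $B=0$, at which a two-magnon bound state dissociates with time-averaged probability above $1/4$. For arbitrary $N$, $\Delta$ and $B\neq0$, we also prove that magnons spread no faster than $\ln t/\ln\ln t$. These results give bounds on the fidelity revivals and on the width of the spin distribution at arbitrarily late times.

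## I. Introduction

Flipped spins in a polarized Heisenberg chain can bind into composite particles [1,2]. In the easy-axis XXZ chain, such bound states (BSs) exist for every number of magnons, and their dispersion is known exactly [3,4]. The two-magnon BS has been imaged with ultracold atoms [5].

A lattice particle under a constant force performs Bloch oscillations (BOs) [6]. A cluster of $N$ particles feels $N$ times the force, so its period is $N$ times shorter [7]. These fractional BOs have been seen for pairs in photonic and atomic lattices [8,9]. Liu, Ke, Zhang and Lee [10] studied them for two magnons in an XXZ chain with field gradient $B$. They derived an effective single-particle Hamiltonian at second order for $|\Delta|\gg1$, and followed the dynamics numerically over a few periods.

Several exact results have appeared since. Translation generates a ladder of spacing $NB$ from any $N$-magnon eigenstate [11,12]. De Roeck, Hannani, Lerose and Vandenbosch [13] proved that $N$ particles in a tilted chain have pure point spectrum for any bounded decaying pair potential. They also gave a two-particle example that is dynamically delocalized. Shang, Kim and Kuwahara [14] proved confinement at all times on a half-line, and long-time stability for initially well-separated particles.

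These results do not say whether a BS stays bound. Its constituents can always pay the binding energy by moving down the gradient. Adiabatic theory for isolated bands excludes this process up to times of order $e^{c/B}$ [15]. For an electron in a crystal, the analogous process does give Wannier–Stark states a finite lifetime [16]. Pair oscillations are also known to die out when the bound band merges with the scattering band [17]. Can the fractional BOs of an isolated magnon band last forever?

We show that they do for most weak gradients, for every $N$ and every $|\Delta|>1$ (Theorem 1). For two magnons we find gradients at which they do not (Theorem 2). Thus pure point spectrum and the ladder structure are not enough to imply persistence. The main tool is a transport bound on the full line that holds for all parameters (Theorem 3).

Section II introduces the model and its bound band. Section III states the three theorems, and Sec. IV applies them to the observables of Ref. [10]. Section V summarizes the results and their limitations. The proofs are in Appendices A–D.

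## II. Magnon excitations and their bound band

We take the Hamiltonian of Ref. [10] on the infinite chain,

$$
\sum_{l\in\mathbb Z}\Big[\tfrac12\big(S_l^+S_{l+1}^-+\text{h.c.}\big)+\Delta S_l^zS_{l+1}^z+lBS_l^z\Big],\qquad B\ne0 .
$$

A configuration of $N\ge2$ magnons is a list $x=(x_1<\dots<x_N)$ of flipped spins, and we write $|x|=\max_j|x_j|$. Relative to the polarized state, the Hamiltonian is $\frac12\mathcal A-\Delta W+B\sum_jx_j$. Here $\mathcal A$ is the sum of all allowed nearest-neighbor hops, and $W$ counts the blocks of consecutive magnons.

Conjugation by $(-1)^{\sum_jx_j}$ changes the sign of $\mathcal A$. It therefore relates $(\Delta,B,t)$ to $(-\Delta,-B,-t)$, which underlies the dynamical symmetry of Ref. [10]. Reflection changes the sign of $B$. So it suffices to treat $\Delta\le0$ and $B>0$, in the form

$$
H=H_0+BX,\qquad H_0=-\tfrac12\mathcal A+|\Delta|W,\qquad X=\sum_j(x_j-j+1). \tag{1}
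$$

We set $s=1/B$ and $T_B=2\pi/B$. The positive constants $c,C$ depend only on $N$ and $\Delta$, and may change from line to line.

Label a configuration by $m=x_1$ and the gaps $g_j=x_{j+1}-x_j-1\ge0$. Then $X=Nm+\sum_j(N-j)g_j$. We use the Fourier representation

$$
\psi(k;g)=\sum_m e^{-ikX(m,g)}\psi(m,g),\qquad \|\psi\|^2=\int_0^{2\pi}\frac{dk}{2\pi}\,\|\psi(k)\|^2 .
$$

The functions that occur are the *covariant* ones, meaning that $\psi(k+2\pi/N;g)=e^{-2\pi iX(0,g)/N}\psi(k;g)$. The operator $X$ becomes $i\partial_k$, the translation $T$ by one site becomes $e^{-iNk}$, and $H_0$ becomes an operator $H_0(k)$ on the gaps.

For $|\Delta|=\cosh\eta>1$, the lowest eigenvalue of $H_0(k)$ is the known BS energy [3,4]

$$
\varepsilon(k)=\bar\varepsilon-\tau\cos Nk,\qquad \bar\varepsilon=\sinh\eta\,\coth N\eta,\qquad \tau=\frac{\sinh\eta}{\sinh N\eta}. \tag{2}
$$

Its normalized eigenvector is

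$$
u(k;g)=\prod_{j=1}^{N-1}\sqrt{1-|z_j|^2}\;z_j^{g_j},\qquad
z_j=\frac{e^{ijk}\sinh (N-j)\eta+e^{-i(N-j)k}\sinh j\eta}{\sinh N\eta}. \tag{3}
$$

Let $w_0$ be the state with Fourier transform $u$, and put $w_m=T^mw_0$. These Wannier states are orthonormal. Let $P$ project onto their span, the bound band, and let $Q=1-P$. Appendix A rederives Eqs. (2) and (3) and shows that

$$
V:=H_0-\varepsilon(k)\ge\gamma Q,\qquad VP=0,\qquad X_Pw_m=Nm\,w_m, \tag{4}
$$

where $X_P=PXP$ and $\gamma=(|\Delta|-1)^3/\Delta^2$.

The projected Hamiltonian is therefore

$$
H_{\rm eff}=PHP=\sum_m\Big[(\bar\varepsilon+NBm)|w_m\rangle\langle w_m|-\frac\tau2\big(|w_{m+1}\rangle\langle w_m|+\text{h.c.}\big)\Big]. \tag{5}
$$

Its eigenstates are $Gw_m$, with energies $\bar\varepsilon+NBm$, where

$$
G=e^{-i(\tau s/N)\sin Nk}=e^{(\tau s/2N)(T-T^\dagger)} .
$$

Its propagator is given by Bessel functions [6]:

$$
\big|\langle w_m|e^{-itH_{\rm eff}}|w_0\rangle\big|=\big|J_m(\ell(t))\big|,\qquad
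\ell(t)=\frac{2\sinh\eta}{NB\sinh N\eta}\,\Big|\sin\frac{NBt}{2}\Big| . \tag{6}
$$

For $N=2$, the hopping is $\tau/2=1/(4|\Delta|)$ and the width is $\ell(t)=|\sin Bt|/(2|\Delta|B)$. These are the strong-coupling values of Ref. [10]. They hold for all $|\Delta|>1$ once the adjacent pair is replaced by $w_m$.

## III. Fractional Bloch oscillations at long times

### A. Dynamics at nonresonant gradients

The field couples $P$ to $Q$ with a strength of order $B$. Our main result says that, for most gradients, the effect of this coupling does not accumulate in time.

**Theorem 1.** *Let $N\ge2$ and $|\Delta|>1$. There are $B_0>0$ and a set $\mathcal E\subset(0,B_0)$, whose Lebesgue measure satisfies*

$$
|\mathcal E\cap(0,b)|\le Ce^{-c/b}\qquad(0<b\le B_0), \tag{7}
$$

*such that the following hold for every $B\in(0,B_0)\setminus\mathcal E$.*

*(a) $H$ has orthonormal, exponentially localized eigenstates $\Phi_m=T^m\Phi_0$, $m\in\mathbb Z$, with*

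$$
H\Phi_m=(\bar\varepsilon+\beta+NBm)\Phi_m,\qquad |\beta|\le CB^2,\qquad \|\Phi_m-Gw_m\|\le CB .
$$

*(b) The effective model holds on the whole bound band at all times:*

$$
\sup_{t\in\mathbb R}\big\|\big(e^{-itH}-e^{-it(H_{\rm eff}+\beta)}\big)P\big\|\le CB . \tag{8}
$$

In particular, the probability that a BS is found dissociated never exceeds $CB^2$. Every superposition of the $\Phi_m$ returns to itself exactly, up to a phase, after the time $T_B/N$.

The proof, in Appendix C, rests on two facts. First, resolving the spectrum seen by the BS to an exponentially small accuracy $\delta$ requires only $O(\ln^N(1/\delta))$ levels. Second, as $1/B$ varies, the competing levels pass the BS level at a speed that is bounded below. Resonances can then be removed scale by scale. This strategy borrows from Wegner's estimate [18] and from KAM treatments of Wannier ladders with growing gaps [19]. There are no growing gaps here, and the level count takes their place.

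### B. Dynamics at resonant gradients

The set $\mathcal E$ cannot be dropped from Theorem 1.

**Theorem 2.** *Let $N=2$ and $|\Delta|>1$. For every sufficiently large integer $n$ there is a nonempty open interval of gradients*

$$
B=\frac1n\Big(|\Delta|+\frac1{2|\Delta|}\Big)+O(n^{-3}) \tag{9}
$$

*on which the bound state $Gw_0$ satisfies*

$$
\liminf_{t\to\infty}\frac1t\int_0^t\big\|Qe^{-it'H}Gw_0\big\|^2dt'\ \ge\ \frac12-\frac1{4\Delta^2}-\frac Cn . \tag{10}
$$

The right side exceeds $1/4$ for large $n$. Condition (9) aligns the BS ladder with the ladder of two free magnons. Appendix D shows that any eigenstate at a free energy has a mirror symmetry in its adjacent-pair amplitudes, which the BS lacks. By Eq. (7), the resonances are exponentially narrow. By Eq. (C5), the dissociation takes an exponentially long time.

### C. Dynamics at arbitrary interaction

The third result covers scattering states as well as BSs, and has no exceptional parameters.

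**Theorem 3.** *For all $N$, $\Delta$, $B>0$, $\theta>0$ and $t\in\mathbb R$,*

$$
\big\|e^{\theta|x|}e^{-itH}\psi\big\|\le \exp\!\big[C(1+s)e^{\theta}\big]\,(1+|t|)^{N-1}\,\big\|e^{N\theta|x|}\psi\big\| . \tag{11}
$$

The proof is in Appendix B. The power of $t$ does not depend on $\theta$, so we may optimize over $\theta$. Let $\psi$ be normalized and supported in $|x|\le R_0$. For $r>C(1+s)$, the choice $e^\theta=r/[C(1+s)]$ gives

$$
\big\|\mathbf 1_{|x|>NR_0+r}\,e^{-itH}\psi\big\|\le(1+|t|)^{N-1}\Big(\frac{eC(1+s)}{r}\Big)^{r}. \tag{12}
$$

For large $t$, the right side is below $e^{-r}$ whenever $r\ge N\ln t/\ln\ln t$.

## IV. Signatures in the fidelity and the standard deviation

We now take the initial state $\psi_0$ to be a block of $N$ adjacent flipped spins. For $N=2$ this is the state used in Ref. [10].

### A. Fidelity

By Eq. (3), the weight of $\psi_0$ in the bound band is

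$$
Z=\|P\psi_0\|^2=\int_0^{2\pi}\frac{dk}{2\pi}\prod_{j=1}^{N-1}\big(1-|z_j|^2\big).
$$

For $N=2$ we have $z_1=\cos k/|\Delta|$, so $Z=1-1/(2\Delta^2)>1/2$. In general, the mean of $|z_j|^2$ is at most $e^{-2j\eta}+e^{-2(N-j)\eta}$. Hence $Z>1-2/(e^{2\eta}-1)$, and $Z>1/2$ for every $N$ when $|\Delta|\ge3/\sqrt5$.

Let $F(t)=|\langle\psi_0|e^{-itH}|\psi_0\rangle|^2$ and $B\in(0,B_0)\setminus\mathcal E$. Equation (8), applied at $\pm t$, bounds both $Qe^{-itH}P$ and $Pe^{-itH}Q$ by $CB$. Therefore

$$
\Big|\sqrt{F(t)}-\big|\langle P\psi_0|e^{-itH_{\rm eff}}|P\psi_0\rangle\big|\Big|\le1-Z+CB .
$$

At multiples of $T_B/N$, the effective propagator is a pure phase. For $Z>1/2$ we obtain

$$
F(nT_B/N)\ge(2Z-1)^2-CB\qquad\text{for every integer } n. \tag{13}
$$

For two magnons the bound is $(1-\Delta^{-2})^2-CB$. The half-period revivals found in Ref. [10] thus recur indefinitely at weak nonresonant gradients. Their spacing $2\pi/(NB)$ determines the gradient, with no correction from $\Delta$.

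### B. Generalized standard deviation

Reference [10] measures the width of the spin distribution by

$$
D^p(t)=\Big[\sum_l\big(\langle S_l^z\rangle+\tfrac12\big)\,|l-l_c(t)|^p\Big]^{1/2},
$$

where $l_c$ is the centroid. Its square is at most $N\big\langle(|x|+\langle|x|\rangle)^p\big\rangle$. Summing the tail in Eq. (12) gives, for every $p>0$, every $\Delta$ and every $B\ne0$,

$$
D^p(t)=O\big[(\ln t/\ln\ln t)^{p/2}\big]\qquad(t\to\infty). \tag{14}
$$

This excludes subdiffusion with any positive exponent at fixed magnon number, even at the resonances of Theorem 2.

## V. Summary and Discussions

We have extended the effective description of fractional magnon BOs to every $N$, every $|\Delta|>1$ and all times. It holds for weak gradients outside an exponentially small set. For two magnons we have shown that such a set must be removed, and we have located a sequence of resonances in it. For all parameters, the spreading is slower than logarithmic.

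Three limitations remain. The constants in Theorem 1 are not explicit and depend on $N$, so the theorem does not certify a particular numerical value of $B$ or address finite magnon density. The existence of resonances is proved only for $N=2$. Theorem 3 leaves open whether the moments of a general initial state stay bounded.

## Appendix A: The $N$-magnon bound band

Define $b_j|g_j\rangle=|g_j-1\rangle$ for $g_j\ge1$ and $b_j|0\rangle=0$, and set $b_0=b_N=1$. Moving magnon $j$ to the right raises $g_{j-1}$, lowers $g_j$ and raises $X$ by one. Also $W=1+\sum_{j=1}^{N-1}b_j^\dagger b_j$. Hence

$$
H_0(k)=|\Delta|\Big(1+\sum_{j=1}^{N-1}b_j^\dagger b_j\Big)-\frac12\sum_{j=1}^N\big(e^{-ik}b_{j-1}^\dagger b_j+\text{h.c.}\big). \tag{A1}
$$

The numbers $z_j$ of Eq. (3) solve $2|\Delta|z_j=e^{ik}z_{j-1}+e^{-ik}z_{j+1}$ with $z_0=z_N=1$. The substitution $b_j=z_j+e^{ijk}a_j$ therefore removes all terms linear in $a_j$ and $a_j^\dagger$. The constant term is $|\Delta|-\mathrm{Re}(e^{-ik}z_1)=\varepsilon(k)$, and

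$$
V(k)=|\Delta|\sum_{j=1}^{N-1}a_j^\dagger a_j-\frac12\sum_{j=2}^{N-1}\big(a_{j-1}^\dagger a_j+\text{h.c.}\big)\ge(|\Delta|-1)\sum_ja_j^\dagger a_j .
$$

The addition formula gives $\sinh N\eta\ge|\Delta|\,[\sinh(N-j)\eta+\sinh j\eta]$, so $|z_j|\le1/|\Delta|$. On its own tensor factor, $a_j$ has a one-dimensional kernel, spanned by $\sum_gz_j^g|g\rangle$. Since $b_j^\dagger$ is an isometry, $a_ja_j^\dagger\ge(1-|z_j|)^2$. The nonzero spectrum of $a_j^\dagger a_j$ obeys the same bound. This proves Eqs. (2) and (3) and the first two relations in Eq. (4).

The function $u$ is covariant, because $z_j(k+2\pi/N)=e^{-2\pi i(N-j)/N}z_j(k)$. With a prime denoting $\partial_k$, its Berry connection is

$$
\langle u|iu'\rangle=-\sum_j\frac{\mathrm{Im}(\bar z_jz_j')}{1-|z_j|^2}=0,
$$

since $z_{N-j}=\bar z_j$. This gives the last relation in Eq. (4). It also gives $\kappa:=\|QXP\|=\sup_k\|u'(k)\|<\infty$.

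The vector $u(k)$, its dual, $V(k)$ and the reduced inverse $r(k)=[V(k)+P(k)]^{-1}-P(k)$ are real analytic and $2\pi$-periodic. They extend to bounded analytic functions on a strip $|\mathrm{Im}\,k|<3\sigma$, on which $|z_j|\le\rho<1$. Shifting the Fourier contour gives $|w_0(x)|\le Ce^{-\sigma|X|}\rho^{\sum_jg_j}$. Since $|x|\le C(1+|X|+\sum_jg_j)$, we have

$$
|w_0(x)|\le Ce^{-c|x|}. \tag{A2}
$$

## Appendix B: Proof of Theorem 3

Up to a constant, $H$ is the restriction to antisymmetric functions of an operator on $\ell^2(\mathbb Z^N)$. This operator has hopping $-1/2$, potential $B\sum_jx_j$ and interaction $\Delta\sum_{i<j}\mathbf 1_{|x_i-x_j|=1}$. We prove Eq. (11) on this larger space.

For $A\subset\{1,\dots,N\}$, put $X_A=\sum_{j\in A}x_j$. Let $H_A=BX_A+U_A$ be the Hamiltonian of the particles in $A$ alone. Then $H=H_A+H_{A^c}+I_A$, where $I_A$ is the interaction between the two groups.

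*An isolated group.* We first show that, for real $\theta$ of either sign and all $t$,

$$
\big\|e^{\theta X_A}e^{-itH_A}e^{-\theta X_A}\big\|\le K:=\exp\big(Cse^{|\theta|}\big). \tag{B1}
$$

The argument compares energy with dipole moment, as Ref. [14] does for the total dipole.

For imaginary $\theta$, the unitary $\Omega(\theta)=e^{\theta sH_A}e^{-\theta X_A}$ solves

$$
\partial_\theta\Omega=s\,\Omega\,e^{\theta X_A}U_Ae^{-\theta X_A},\qquad\Omega(0)=1 .
$$

The operator $e^{\theta X_A}U_Ae^{-\theta X_A}$ is entire in $\theta$, with norm at most $Ce^{|\mathrm{Re}\,\theta|}$. So $\Omega^{\pm1}$ extend to entire functions. For real $\theta$, Grönwall's inequality bounds their norms by $\exp(Cse^{|\theta|})$. The identity

$$
e^{\theta X_A}e^{-itH_A}e^{-\theta X_A}=\Omega^{-1}e^{-itH_A}\Omega
$$

holds for imaginary $\theta$. The matrix elements of both sides in the position basis are entire, so it holds for all $\theta$. This proves Eq. (B1).

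*Coupling between groups.* Let $\psi_t=e^{-itH}\psi$, $n_A(t)=\|e^{\theta X_A}\psi_t\|$ and $n_*=\|e^{N|\theta||x|}\psi\|$. We may assume $n_*<\infty$. The Dyson series in the hopping then shows that $n_A$ is bounded on bounded time intervals.

For $i\in A$ and $j\notin A$,

$$
X_A=\tfrac12\big(X_{A\cup\{j\}}+X_{A\setminus\{i\}}\big)+\tfrac12(x_i-x_j).
$$

The two particles interact only when $|x_i-x_j|=1$. The Cauchy–Schwarz inequality thus gives

$$
\|e^{\theta X_A}I_A\psi_t\|\le|\Delta|e^{|\theta|/2}\sum_{i\in A,\;j\notin A}\sqrt{n_{A\cup\{j\}}(t)\,n_{A\setminus\{i\}}(t)} .
$$

Let $y_a$ be the supremum of $n_A(t')$ over $|A|=a$ and $|t'|\le|t|$. Apply Duhamel's formula with $I_A$ as the perturbation. Since $H_{A^c}$ commutes with $X_A$ and $H_A$, Eq. (B1) yields

$$
y_a\le Kn_*+\frac\Lambda2\sqrt{y_{a-1}y_{a+1}}\quad(0<a<N),\qquad y_0,\,y_N\le Kn_*,
$$

where $\Lambda=1+2KN^2|\Delta|e^{|\theta|/2}|t|$.

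Put $y=\max_ay_a\Lambda^{-a(N-a)}$. The mean of the values of $a(N-a)$ at $a-1$ and $a+1$ is $a(N-a)-1$. Hence $y\le Kn_*+y/2$, and so

$$
y_1\le2Kn_*\Lambda^{N-1}.
$$

Using both signs of $\theta$ and $e^{2|\theta||x|}\le\sum_j(e^{2\theta x_j}+e^{-2\theta x_j})$ gives Eq. (11). ∎

The same proof applies to any finite-range pair potential, and to bosons or distinguishable particles.

## Appendix C: Proof of Theorem 1

The operator $G$ commutes with $P$, $V$ and $T$, and it removes the band dispersion:

$$
G^\dagger(H-\bar\varepsilon)G=BL_s,\qquad L_s=X+sV . \tag{C1}
$$

Likewise, $G^\dagger(H_{\rm eff}-\bar\varepsilon)G=BX_P$ on the bound band. Let $\mu_s$ be the spectral measure of $w_0$ for $L_s$, and define

$$
q_s(\delta)=\max_\lambda\mu_s([\lambda-\delta,\lambda+\delta]).
$$

As $\delta\downarrow0$, this decreases to $q_s(0)$, the mass of the largest atom. We will show that $q_s(0)$ is close to one for most $s$. Throughout, $s\in[S,S+1]$ with $S$ a large integer.

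### 1. Adiabatic approximation

This step is a version of the standard adiabatic iteration [15]. Starting from $\chi_0=0$, define covariant functions

$$
\chi_{n+1}=-s^{-1}r\,\big(iu'+i\chi_n'-\lambda_n\chi_n\big),\qquad \lambda_n(k)=-i\langle u'|\chi_n\rangle .
$$

Each $\chi_n$ is orthogonal to $u$. Taking $P$ and $Q$ components verifies that

$$
(i\partial_k+sV-\lambda_n)(u+\chi_n)=sV(\chi_n-\chi_{n+1}).
$$

Fix an integer $n_0\ge2$, and let $\|\cdot\|_n$ be the supremum norm on $|\mathrm{Im}\,k|\le2\sigma-n\sigma/n_0$. We have $\|\chi_1\|_1\le C/s$. As long as the iterates have norm at most one, Cauchy's estimate gives

$$
\|\chi_{n+1}-\chi_n\|_{n+1}\le\frac{Cn_0}{s}\,\|\chi_n-\chi_{n-1}\|_n\qquad(1\le n\le n_0).
$$

Choose $n_0=\lfloor cs\rfloor$ so that the factor is at most $1/2$. By induction all iterates are $O(1/s)$, and the residual at $n=n_0$ is $O(2^{-n_0})$.

Let $\bar\lambda$ be the mean of the $2\pi/N$-periodic function $\lambda_{n_0}$. Put

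$$
\lambda_*=\mathrm{Re}\,\bar\lambda,\qquad \varphi(k)=e^{i\int_0^k(\lambda_{n_0}-\bar\lambda)\,dk'}\,(u+\chi_{n_0}).
$$

Then $\varphi$ is covariant and $(L_s-\bar\lambda)\varphi=O(2^{-n_0})$. Since $L_s$ is self-adjoint, also $\mathrm{Im}\,\bar\lambda=O(2^{-n_0})$. Thus, uniformly in real $k$,

$$
\|\varphi(k)-u(k)\|\le\frac Cs,\qquad|\lambda_*|\le\frac Cs,\qquad\big\|[(L_s-\lambda_*)\varphi](k)\big\|\le Ce^{-c_1s}. \tag{C2}
$$

Set $\delta_0=e^{-c_1S/2}$. The spectral component of $w_0$ at distance more than $\delta_0$ from $\lambda_*$ has norm at most $C/s+Ce^{-c_1s}/\delta_0$. Hence

$$
\mu_s([\lambda_*-\delta_0,\lambda_*+\delta_0])\ge1-C/S^2 . \tag{C3}
$$

For a covariant function $f$, let $\mathcal J_f$ act as $|f(k)\rangle\langle u(k)|$. It sends $w_m$ to $T^mf$, and $\mathcal J_u=P$. Moreover,

$$
\|\mathcal J_f\|=\sup_k\|f(k)\|,\qquad L_s\mathcal J_f=\mathcal J_fX_P+\mathcal J_{L_sf}. \tag{C4}
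$$

With $f=\varphi$, Duhamel's formula gives the usual adiabatic bound, valid for every small $B$:

$$
\big\|\big(e^{-itH}-e^{-it(H_{\rm eff}+B\lambda_*)}\big)P\big\|\le CB+C|t|e^{-c_1/B}. \tag{C5}
$$

We will also use $\varphi_1=u+\chi_1$. It satisfies $L_s\varphi_1=i\chi_1'=O(1/s)$ uniformly in $k$.

### 2. Reduction to a finite matrix

Let $\Pi$ project onto configurations with $|x|\le R$. Let $M(s)=\Pi L_s\Pi$ on the range of $\Pi$, and let $\mu_s^R$ be the spectral measure of $\Pi w_0$ for $M(s)$.

**Lemma 1.** *Let $\delta\le\delta_0$ and $R=C_1\ln(1/\delta)$, with $C_1$ a sufficiently large constant. Let $I$ be a closed interval of length at most one, and $I^+$ its closed $\delta^2$-neighborhood. Then*

$$
\mu_s(I)\le\mu_s^R(I^+)+\delta/2,\qquad\mu_s^R(I)\le\mu_s(I^+)+\delta/2 .
$$

*Proof.* By Eq. (A2), we can fix $\theta>0$ with $\|e^{N\theta|x|}w_0\|<\infty$. The translations $T^{\pm1}$ are bounded in exponentially weighted norms, so $G^{\pm1}$ have weighted norms at most $e^{Cs}$. For $\psi_t=e^{-itL_s}w_0$, Theorem 3 and Eq. (C1) then give

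$$
\|(1-\Pi)\psi_t\|\le e^{Cs-\theta R}(1+|t|)^{N-1}. \tag{C6}
$$

Since $X$ commutes with $\Pi$, we have $i\partial_t\Pi\psi_t=M\Pi\psi_t+s\Pi V(1-\Pi)\psi_t$. The Fourier transforms of $\mu_s$ and $\mu_s^R$ therefore differ by at most $e^{Cs-\theta R}(1+|t|)^N$.

Choose a smooth function between $\mathbf 1_I$ and $\mathbf 1_{I^+}$ whose Fourier transform is bounded by $C\delta^{-2N-4}(1+|t|)^{-N-2}$. Its integrals against the two measures differ by at most $Ce^{Cs-\theta R}\delta^{-2N-4}$. Because $\ln(1/\delta)\ge c_1S/2$, this is below $\delta/2$ for large $C_1$. ∎

### 3. Motion of the competing levels

Let $M_\perp(s)$ be the compression of $M(s)$ to the vectors in the range of $\Pi$ that are orthogonal to $w_0$. This subspace has codimension one and does not depend on $s$. The ordered eigenvalues $\nu_j(s)$ of $M_\perp(s)$ are continuous and piecewise analytic. They are nondecreasing, since $V\ge0$.

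**Lemma 2.** *There is a constant $C_0$ such that, if $R\ge C_0s$ and $|\nu_j(s)|\le1$, then*

$$
\frac{d\nu_j}{ds}\ge v:=\frac{\gamma}{4(1+\kappa)^2}
$$

*wherever the derivative exists.*

*Proof.* By the Hellmann–Feynman formula, the derivative equals $\langle f|V|f\rangle\ge\gamma\|Qf\|^2$ for a normalized eigenvector $f$ with eigenvalue $\nu=\nu_j$. We must bound $\|Qf\|$ from below.

The eigenvalue equation is $\Pi(L_s-\nu)f=\alpha\Pi w_0$ for some number $\alpha$. Pairing it with $\Pi w_0$ gives $|\alpha|\le Cs$, and the equation then gives $\|Xf\|\le Cs$. Put $f_m=\langle w_m|f\rangle$, so that $f_0=0$. We have

$$
N^2\sum_mm^2|f_m|^2=\|X_Pf\|^2\le(Cs+\kappa)^2 .
$$

For large $C_0$, it follows that $\sum_{|m|>R/2}|f_m|^2\le1/4$.

To control the other coefficients, use the test vector

$$
y=\sum_{0<|m|\le R/2}\frac{f_m}{Nm-\nu}\,w_m .
$$

It satisfies $\|y\|\le1$, $Vy=0$ and $\langle y|w_0\rangle=0$. By Eq. (A2), $\|(1-\Pi)y\|\le CRe^{-cR}$. Pair $y$ with the identity

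$$
(L_s-\nu)f=\alpha w_0+(1-\Pi)(sVf-\alpha w_0).
$$

The result is

$$
\sum_{0<|m|\le R/2}|f_m|^2\le\kappa\|Qf\|+CsRe^{-cR}\le\kappa\|Qf\|+\tfrac14 .
$$

Together, the two estimates give $1-\|Qf\|^2\le\kappa\|Qf\|+1/2$. Hence $\|Qf\|\ge1/[2(1+\kappa)]$. ∎

### 4. Removal of resonances

Fix $0<\zeta\le1/16$ with $4\|V\|\zeta\le v$. For $\delta\le\delta_0$, call $s$ *$\delta$-resonant* if

$$
q_s(\delta)\ge1-\zeta\qquad\text{and}\qquad q_s(\delta^2)<q_s(\delta)-\delta .
$$

**Lemma 3.** *The $\delta$-resonant points of $[S,S+1]$ are covered by at most $C\ln^N(1/\delta)$ intervals of length $16\delta/v$.*

*Proof.* Take $R$ as in Lemma 1, with $C_1$ so large that $R\ge C_0(S+1)$. Let $s$ be resonant, and let $I=[\lambda-\delta,\lambda+\delta]$ attain $q_s(\delta)$. This interval meets the one in Eq. (C3), so $|\lambda|\le1/2$. Lemma 1 gives

$$
\mu_s^R([\lambda-2\delta,\lambda+2\delta])\ge q_s(\delta)-\delta/2 .
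$$

If this mass sat on a single eigenvalue of $M(s)$, Lemma 1 applied to that point would give $q_s(\delta^2)\ge q_s(\delta)-\delta$. That contradicts resonance, so $M(s)$ has at least two eigenvalues in this interval. By Cauchy interlacing, $|\nu_j(s)-\lambda|\le2\delta$ for some $j$.

Now let $s<\tilde s$ be resonant points with the same index $j$, and let $I,\tilde I$ be their intervals, with centers $\lambda,\tilde\lambda$. By monotonicity, $\nu_j$ stays in $[-1,1]$ between them. Lemma 2 gives

$$
v(\tilde s-s)\le|\tilde\lambda-\lambda|+4\delta .
$$

The vectors $\phi=\mathbf 1_I(L_s)w_0$ and $\tilde\phi=\mathbf 1_{\tilde I}(L_{\tilde s})w_0$ lie within $\sqrt\zeta$ of $w_0$. Hence $|\langle\tilde\phi|\phi\rangle|\ge1/2$. Since $Vw_0=0$, also $|\langle\tilde\phi|V|\phi\rangle|\le\|V\|\zeta$. Taking the matrix element of $L_{\tilde s}-L_s=(\tilde s-s)V$ between these vectors yields

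$$
|\tilde\lambda-\lambda|\le2\|V\|\zeta(\tilde s-s)+4\delta\le\tfrac v2(\tilde s-s)+4\delta .
$$

Thus $\tilde s-s\le16\delta/v$. There are at most $(2R+1)^N$ indices $j$. ∎

### 5. Completion of the proof

Put $\delta_{n+1}=\delta_n^2$, and remove from $[S,S+1]$ the intervals of Lemma 3 for all $\delta=\delta_n$, $n\ge0$. Their total length is at most

$$
C\sum_n\delta_n\ln^N(1/\delta_n)\le Ce^{-cS}.
$$

Do this for every large $S$, and let $\mathcal E$ be the image of the removed set under $s\mapsto1/s$. This map is a contraction for $s\ge1$, so Eq. (7) follows.

For a remaining $s$, Eq. (C3) and induction give $q_s(\delta_n)\ge1-C/S^2-2\delta_0\ge1-\zeta$ and $q_s(\delta_{n+1})\ge q_s(\delta_n)-\delta_n$ for all $n$. Therefore

$$
q_s(0)\ge q_s(\delta_n)-2\delta_n\quad\text{for all }n,\qquad q_s(0)\ge1-C/s^2 . \tag{C7}
$$

The largest atom sits at an eigenvalue $\lambda$ of $L_s$, and $|\lambda|\le C/s$ by Eq. (C3). Normalizing $\mathbf 1_{\{\lambda\}}(L_s)w_0$ gives an eigenvector $\Phi$ with $\|\Phi-w_0\|\le C/s$. Set $\Phi_m=T^mG\Phi$ and $\beta=B\lambda$. These states have the energies stated in (a), and they are orthogonal because the energies are distinct.

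To prove localization, note that Eq. (C7) implies $\mu_s([\lambda-\delta,\lambda+\delta]\setminus\{\lambda\})\le2\sqrt\delta$ for $\delta\le\delta_0$. Consequently,

$$
\Big\|\frac1t\int_0^te^{it'(\lambda-L_s)}w_0\,dt'-\mathbf 1_{\{\lambda\}}(L_s)w_0\Big\|^2\le2\sqrt\delta+\frac4{(t\delta)^2}.
$$

Take $\delta=t^{-4/5}$ and $t=e^{\theta R/N}$, and use Eq. (C6), which holds for every $R$. This gives $\|\mathbf 1_{|x|>R}\Phi\|\le e^{Cs-\theta R/(5N)}$ for large $R$. Since $G$ preserves exponential decay, part (a) is proved.

For part (b), the function $d=\Phi-\varphi_1$ satisfies

$$
(i\partial_k+sV-\lambda)\,d=\lambda\varphi_1-i\chi_1'=O(1/s)
$$

uniformly in $k$. Since $V(k)$ is Hermitian, $\|d(k)\|$ varies by $O(1/s)$ over a period. Its mean square is $O(s^{-2})$, so $\sup_k\|d(k)\|\le C/s$. Equation (C4) now gives

$$
\|\mathcal J_\Phi-P\|\le C/s,\qquad e^{-itL_s}\mathcal J_\Phi=\mathcal J_\Phi\,e^{-it(X_P+\lambda)} .
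$$

Hence $\|(e^{-itL_s}-e^{-it(X_P+\lambda)})P\|\le2C/s$ for all $t$. Conjugating by $G$ and rescaling time gives Eq. (8). ∎

## Appendix D: Proof of Theorem 2

Here $N=2$. Put $\Gamma=2|\Delta|-\bar\varepsilon=|\Delta|+1/(2|\Delta|)$, and recall that $\tau=1/(2|\Delta|)$ and $Z=1-1/(2\Delta^2)$.

### 1. Eigenstates at a free energy

**Lemma 4.** *Suppose $H\psi=(2|\Delta|-nB)\psi$ with $n$ an integer. Then the amplitudes $\psi_m$ of the configurations $(m,m+1)$ satisfy*

$$
\psi_{-n-m}=-(-1)^n\psi_m .
$$

*Proof.* Equation (A1) reads $H_0(k)=2|\Delta|-|\Delta|\,|0\rangle\langle0|-Y\cos k$, with $Y=b_1+b_1^\dagger$. Define

$$
f(k)=e^{-ink}\langle0|\psi(k)\rangle=\sum_m\psi_me^{-i(2m+n)k}.
$$

The eigenvalue equation is equivalent to

$$
i\partial_k\big[e^{-ink+isY\sin k}\psi(k)\big]=s|\Delta|\,f(k)\,e^{isY\sin k}|0\rangle .
$$

The bracket is $2\pi$-periodic, so the right side integrates to zero over a period. The spectral measure of $|0\rangle$ for $Y$ is the semicircle law on $[-2,2]$. The entire function $y\mapsto\int_0^{2\pi}f(k)e^{isy\sin k}dk$ therefore vanishes on $[-2,2]$, and hence everywhere.

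It follows that $f$ is orthogonal to every polynomial in $\sin k$. This means $f(k)+f(\pi-k)=0$. Comparing Fourier coefficients gives the claim. ∎

Suppose now that $\lambda=\Gamma s-n$ satisfies $|\lambda|\le1$, with $n$ large. By Eq. (C1), $\mu_s(\{\lambda\})$ is the weight of $Gw_0$ in the eigenspace considered in Lemma 4.

Let $a$ be the restriction of $Gw_0$ to adjacent pairs, and let $a^*_m=a_{-n-m}$ be its mirror image. We have

$$
a(k)=e^{-i(\tau s/2)\sin2k}\sqrt{1-\cos^2k/\Delta^2},\qquad\|a\|^2=Z,
$$

and

$$
\langle a|a^*\rangle=\int_0^{2\pi}\frac{dk}{2\pi}\,e^{i(2nk+\tau s\sin2k)}\Big(1-\frac{\cos^2k}{\Delta^2}\Big).
$$

Since $\tau/\Gamma<1/3$, the derivative of the phase is at least $n$. Its second derivative is $O(n)$. One integration by parts gives $\langle a|a^*\rangle=O(1/n)$.

By Lemma 4, the vector $\xi=a+(-1)^na^*$ is orthogonal to the eigenspace. It satisfies $\|\xi\|^2=2Z+O(1/n)$ and $\langle\xi|Gw_0\rangle=Z+O(1/n)$. Therefore

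$$
\mu_s(\{\Gamma s-n\})\le1-\frac{|\langle\xi|Gw_0\rangle|^2}{\|\xi\|^2}\le1-\frac Z2+\frac Cn . \tag{D1}
$$

### 2. Existence of a resonance

Since $V$ is bounded, $\mu_s$ is weakly continuous in $s$. Thus $s_j\to s$ and $\lambda_j\to\lambda$ imply $\mu_s(\{\lambda\})\ge\limsup_j\mu_{s_j}(\{\lambda_j\})$. In particular, $q_s(0)$ is upper semicontinuous.

Consider the interval $|\Gamma s-n|\le C_2/n$, and suppose that $q_s(0)>1/2$ throughout it. The largest atom then has a unique position $\lambda(s)$, and $|\lambda(s)|\le C/s$ by Eq. (C3). As $s_j\to s$, any limit point of $\lambda(s_j)$ carries $\mu_s$-mass at least $1/2$, so it equals $\lambda(s)$. Hence $\lambda(s)$ is continuous.

For a large constant $C_2$, the function $\Gamma s-n-\lambda(s)$ has opposite signs at the two ends of the interval. At one of its zeros, Eq. (D1) gives

$$
q_s(0)\le1-\frac Z2+\frac Cn . \tag{D2}
$$

If instead $q_s(0)\le1/2$ somewhere in the interval, Eq. (D2) holds at that point directly. In either case, after increasing $C$, upper semicontinuity extends Eq. (D2) to an open interval. The corresponding gradients satisfy Eq. (9).

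### 3. Dissociation

Let $\psi_t=e^{-itL_s}w_0$. By Wiener's theorem, the long-time average of $|\langle w_0|\psi_t\rangle|^2$ equals the sum of the squared atomic masses of $\mu_s$. It is therefore at most $q_s(0)$.

It remains to show that the missing probability is not carried by the other $w_m$. Let $\tilde\psi_t=e^{-itL_s}\varphi_1$. Energy conservation gives $\|L_s\tilde\psi_t\|=\|L_s\varphi_1\|\le C/s$. The adjoint of Eq. (C4) then gives

$$
\|X_P\mathcal J_{\varphi_1}^\dagger\tilde\psi_t\|\le C/s .
$$

We also have $\|\mathcal J_{\varphi_1}^\dagger\tilde\psi_t-P\psi_t\|\le C/s$. Since $X_Pw_m=2m\,w_m$, it follows that

$$
\sum_{m\ne0}|\langle w_m|\psi_t\rangle|^2\le C/s^2\qquad\text{for all }t .
$$

With Eq. (D2), the long-time average of $\|Q\psi_t\|^2$ is at least $Z/2-C/n$. Because $G$ commutes with $Q$, this is Eq. (10). ∎

## References

[1] H. Bethe, Z. Phys. **71**, 205 (1931).

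[2] M. Wortis, Phys. Rev. **132**, 85 (1963).

[3] B. Nachtergaele, W. Spitzer, and S. Starr, *Droplet excitations for the spin-1/2 XXZ chain with kink boundary conditions*, arXiv:math-ph/0508049.

[4] C. Fischbacher and G. Stolz, *The infinite XXZ quantum spin chain revisited: Structure of low lying spectral bands and gaps*, arXiv:1309.1858.

[5] T. Fukuhara *et al.*, Nature **502**, 76 (2013).

[6] T. Hartmann, F. Keck, H. J. Korsch, and S. Mossmann, New J. Phys. **6**, 2 (2004).

[7] R. Khomeriki, D. O. Krimer, M. Haque, and S. Flach, Phys. Rev. A **81**, 065601 (2010).

[8] G. Corrielli, A. Crespi, G. Della Valle, S. Longhi, and R. Osellame, Nat. Commun. **4**, 1555 (2013).

[9] P. M. Preiss *et al.*, Science **347**, 1229 (2015).

[10] W. Liu, Y. Ke, L. Zhang, and C. Lee, *Bloch oscillations of multi-magnon excitations in a Heisenberg XXZ chain*, arXiv:1902.00273.

[11] H. P. Zhang and Z. Song, Phys. Rev. B **111**, 014313 (2025).

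[12] F. X. Liu and Z. Song, *Multi-magnon Wannier-Stark ladders in a broad class of quantum spin systems*, arXiv:2612.18649.

[13] W. De Roeck, A. Hannani, A. Lerose, and N. Vandenbosch, *Stark localization of interacting particles*, arXiv:2602.23352 (version of December 2026).

[14] C. Shang, D. Kim, and T. Kuwahara, *Dipole constraints on dynamical locality in Stark fermion chains*, arXiv:2612.05813.

[15] G. Nenciu, Rev. Mod. Phys. **63**, 91 (1991); Commun. Math. Phys. **152**, 479 (1993).

[16] M. Glück, A. R. Kolovsky, and H. J. Korsch, Phys. Rep. **366**, 103 (2002).

[17] S. Lin, X. Z. Zhang, and Z. Song, Phys. Rev. A **90**, 063411 (2014).

[18] F. Wegner, Z. Phys. B **44**, 9 (1981).

[19] J. Asch, P. Duclos, and P. Exner, *Stability of driven systems with growing gaps, quantum rings and Wannier ladders*, arXiv:math-ph/9807025.
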